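\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Self-similarity for ballistic annihilation]
{A short proof of convergence to self-similarity for ballistic annihilation}
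\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for hard spheres in
dimension $d\ge2$ which, on meeting, are removed with probability $\alpha$ and
otherwise scatter elastically. Alonso, Bagland and Lods proved that, for small
$\alpha$, its solutions become self-similar at an algebraic rate governed by the
elastic spectral gap. We give a short proof of their theorem, with the same rate
and an exponential weight, for all data in $L^1_3\cap L^2$. The solution is
evolved for a bounded time in the original variables and only then rescaled, and
this operation contracts the distance to the profile. For $\alpha>0$ we need no
spectral theory, no entropy estimate, no Gaussian-type lower bound and no
regularity of the solution.

\smallskip
\noindent\textbf{Keywords.} Ballistic annihilation, Boltzmann equation,
self-similarity, renormalization, exponential moments.
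\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background and the problem}

Probabilistic ballistic annihilation is one of the simplest kinetic models of
reacting particles \cite{Tri,CDT}. Hard spheres travel freely, and each
encounter either destroys both partners or is an elastic collision. Mass,
momentum and energy all vary, and the gas eventually disappears. This raises two
questions.
\begin{enumerate}[(Q1)]
\item At what rates do the density and the temperature vanish?
\item Does the velocity distribution, suitably rescaled, forget the initial datum?
\end{enumerate}
When annihilation is rare, Bagland and Lods \cite{BL1,BL2} constructed a unique
self-similar profile. Alonso, Bagland and Lods \cite{ABL} then answered both
questions by showing that this profile attracts the solutions. Our purpose is to
reach their theorem by a much shorter route.

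\subsection{The equation under study}

For $d\ge2$ and $\alpha\in[0,1)$, the distribution $f(t,v)\ge0$, $v\in\R^d$, solves
\begin{equation}\label{BE}
\partial_tf=(1-\alpha)\Q_+(f,f)-\Q_-(f,f)=\Q(f,f)-\alpha\Q_+(f,f),
\qquad f(0)=f_0 .
\end{equation}
Here $\Q=\Q_+-\Q_-$ is the elastic collision operator:
\begin{gather*}
\Q_+(g,h)(v)=\int_{\R^d\times\mathbb S^{d-1}}|v-v_*|\,g(v')h(v'_*)\,\dd v_*\dd\sigma,
\qquad v',\,v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\sigma,\\
\Q_-(g,h)=g\,\Sigma_h,\qquad \Sigma_h(v)=\int_{\R^d}|v-v_*|\,h(v_*)\,\dd v_*,
\end{gather*}
and $\dd\sigma$ is the uniform probability measure. Write $L^1_k$ for $L^1$ with
the weight $\jp v^k=(1+|v|^2)^{k/2}$. For $0\le f_0\in L^1_3$, equation
\eqref{BE} has a unique nonnegative solution in
$C([0,\infty);L^1_2)\cap L^1_{\rm loc}((0,\infty);L^1_3)$, and its mass and
energy are nonincreasing (\cite[Theorem 1.10]{BL1}; the case $\alpha=0$ is
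classical).

We call $\psi\in L^1_3$ \emph{normalized} if $\psi\ge0$ and
$\int\psi\,(1,\xi,|\xi|^2)\,\dd\xi=(1,0,d/2)$. The normalized Maxwellian is
$\M(\xi)=\pi^{-d/2}e^{-|\xi|^2}$. For normalized $\psi$ we set
\begin{gather*}
\ba_\psi=\int\Q_-(\psi,\psi)\,\dd\xi,\qquad
\bb_\psi=\frac2d\int|\xi|^2\Q_-(\psi,\psi)\,\dd\xi,\qquad
\bc_\psi=-\alpha\int\xi\,\Q_-(\psi,\psi)\,\dd\xi,\\
\bB_\psi=\frac\alpha2(\bb_\psi-\ba_\psi),\qquad \bA_\psi=d\,\bB_\psi-\alpha\ba_\psi .
\end{gather*}
The vector $\bc_\psi$ is denoted by $\bB_\psi\bm v_\psi$ in \cite{ABL}. The
profile is provided by the following result. Its last bound follows by Sobolev
embedding from the uniform $H^m$ estimates of \cite[Theorem 2.8]{BL2}.

\begin{theo}[\textbf{\textit{The self-similar profile}} \cite{BL1,BL2}]\label{theo:profile}
There are explicit $\alpha_0\in(0,1)$ and $K_0>0$, depending only on $d$, such
that for $\alpha\in(0,\alpha_0)$ the equation
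\[
\bA_\psi\,\psi+\bB_\psi\,\xi\cdot\nabla\psi=(1-\alpha)\Q_+(\psi,\psi)-\Q_-(\psi,\psi)
\]
has a unique normalized solution $\psi_\alpha\in L^2$. It is radial, of class
$C^2$, and
\[
\|\psi_\alpha\|_{L^1_3}+\|\psi_\alpha\|_{L^2}+\|D^2\psi_\alpha\|_{L^\infty}\le K_0 .
\]
\end{theo}

We write $\ba_\alpha,\bb_\alpha,\bA_\alpha,\bB_\alpha$ for the coefficients of
$\psi_\alpha$, and we put
$\gamma=\frac\alpha2(\ba_\alpha+\bb_\alpha)=\alpha\ba_\alpha+\bB_\alpha>0$. By
substitution, the solution of \eqref{BE} with datum $\psi_\alpha$ is
\begin{equation}\label{g}
g_\alpha(t,v)=(1+\gamma t)^{\bA_\alpha/\gamma}\,
\psi_\alpha\big((1+\gamma t)^{\bB_\alpha/\gamma}v\big).
\end{equation}

\subsection{Self-similar variables}

A nonzero function $0\le f\in L^1_3$ has a density, a mean velocity and a
temperature, defined by
\[
n_f=\int f\,\dd v,\qquad n_fu_f=\int fv\,\dd v,\qquad
d\,n_fT_f=\int f|v-u_f|^2\,\dd v .
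\]
Let $\beta_f=\sqrt{2T_f}>0$ and $p_f=(n_f,u_f,\beta_f)$. For $p=(n,u,\beta)$ we set
\[
\Lambda_ph(\xi)=n^{-1}\beta^d\,h(u+\beta\xi),\qquad\qquad \N f=\Lambda_{p_f}f .
\]
Then $\N f$ is normalized, and $\N g_\alpha(t)=\psi_\alpha$ for all $t$. A
solution with $f_0\neq0$ is nonzero at all times, because
$f(t)\ge f_0\exp(-\int_0^t\Sigma_f)$. As in \cite{ABL}, its rescaled time and
rescaled distribution are
\[
\tau(t)=\int_0^tn_f(s)\beta_f(s)\,\dd s,\qquad \psi(\tau(t))=\N f(t).
\]
A change of variables gives
$\Lambda_p\Q_\pm(f,f)=n\beta\,\Q_\pm(\Lambda_pf,\Lambda_pf)$. Hence, for
$t_1\ge0$ and $p=(n,u,\beta)=p_{f(t_1)}$, the function
\begin{equation}\label{restart}
\tilde f(t)=\Lambda_pf\Big(t_1+\frac t{n\beta}\Big)
\quad\text{solves \eqref{BE}, with}\quad
\tilde f(0)=\psi(\tau(t_1)),\quad \tilde\psi(s)=\psi(\tau(t_1)+s).
\end{equation}
We can therefore restart from a normalized datum at any time.

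\subsection{Notations}

For $b\ge0$ we write
\[
\|h\|_b=\int_{\R^d}|h(v)|\,e^{b|v|}\,\dd v .
\]
We abbreviate $w_*=w(v_*)$ and $\overline w=\int w(v')\,\dd\sigma$. The latter is
symmetric in $(v,v_*)$, and $\int\Q_+(g,h)\,w=\iint g\,h_*|v-v_*|\,\overline w$.
Both $|v-v_*|$ and $\jp{v'}$ are at most $\jp v\jp{v_*}$, so
\begin{equation}\label{bilin}
\|\Q_\pm(g,h)\|_{L^1_k}\le\|g\|_{L^1_{k+1}}\|h\|_{L^1_{k+1}},\qquad k\ge0 .
\end{equation}
We set
\[
\LL^G_\alpha h=2(1-\alpha)\Q_+(G,h)-G\,\Sigma_h-h\,\Sigma_G .
\]
The difference $h=f-g$ of two solutions of \eqref{BE} satisfies
$\partial_th=\LL_\alpha^Gh$ with $G=(f+g)/2$. The elastic linearized operator is
$\LL_0=\LL_0^{\M}$, and $\mu_\star>0$ is its spectral gap in $L^2(\M^{-1})$.

In Sections \ref{sec:mom} and \ref{sec:stab}, constants $C$ depend only on $d$,
and on the rate $\mu$ once it is fixed. Any further dependence is shown by a
subscript. All constants and thresholds can be computed from those in Theorems
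\ref{theo:profile} and \ref{theo:elastic}.

\subsection{Main result}

\begin{theo}\label{theo:main}
There is an explicit $A>0$, depending only on $d\ge2$, with the following
property. Let $f_0\in L^1_3\cap L^2$ be nonnegative and nonzero, let
$\bar t=(n_{f_0}\sqrt{2T_{f_0}})^{-1}$, and let $\varepsilon\in(0,\mu_\star)$.
There is an explicit $\alpha_c\in(0,\alpha_0)$, depending on $d$, $\varepsilon$
and $f_0$, such that for $\alpha\in(0,\alpha_c)$ and $a\in(0,A]$ the solution of
\eqref{BE} satisfies
\begin{equation}\label{main}
\int_{\R^d}|f(t,v)-\bm f_\alpha(t,v)|
\exp\bigg(a\,\frac{|v-u_f(t)|}{\sqrt{2T_f(t)}}\bigg)\dd v
\le C\,(1+t)^{-\vartheta}\qquad\forall t\ge\bar t .
\end{equation}
Here
\[
\bm f_\alpha(t,v)=\frac{n_f(t)}{(2T_f(t))^{d/2}}\,
\psi_\alpha\bigg(\frac{v-u_f(t)}{\sqrt{2T_f(t)}}\bigg),\qquad
\vartheta=\frac{2(\alpha\ba_\alpha+\mu_\star-\varepsilon)}{\alpha(\ba_\alpha+\bb_\alpha)},
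\]
and $C$ depends only on $d,\alpha,\varepsilon,n_{f_0}$ and $T_{f_0}$. Moreover,
there are $n_\infty,T_\infty>0$ such that, as $t\to\infty$,
\begin{gather}
n_f(t)\sim n_\infty\,t^{-\frac{2\ba_\alpha}{\ba_\alpha+\bb_\alpha}},\qquad
T_f(t)\sim T_\infty\,t^{-\frac{4\bB_\alpha}{\alpha(\ba_\alpha+\bb_\alpha)}},\label{rates}\\
u_f(t)\longrightarrow u_{f_0}+\sqrt{2T_{f_0}}\int_0^\infty\bc_{\psi(s)}
\exp\Big(-\int_0^s\bB_{\psi(r)}\,\dd r\Big)\dd s .\label{limu}
\end{gather}
The exponents in \eqref{rates} are universal: they depend only on $\alpha$ and $d$.
\end{theo}

\begin{itemize}
\item[--] This contains \cite[Theorem 1.3]{ABL}. There the datum also has finite
Fisher information and lies in $H^{(5-d)^+/2}_\eta\cap L^1_\kappa$ with
$\eta,\kappa>4+d/2$, and \eqref{rates} is stated for the logarithms.
\item[--] As $\alpha\to0$, the decay exponents in \eqref{rates} tend to
$4d/(4d+1)$ and $2/(4d+1)$, the values predicted in \cite{Tri}. This is computed
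in \cite{ABL} from the convergence $\psi_\alpha\to\M$, which we recover in Lemma
\ref{lem:entry}.
\end{itemize}

\subsection{Strategy of the proof and relation to earlier work}

We deduce Theorem \ref{theo:main} from its rescaled form, which corresponds to
\cite[Theorem 1.4]{ABL}.

\begin{theo}\label{theo:resc}
Let $f_0\in L^2$ be normalized and let $\mu\in(0,\mu_\star)$. There are explicit
$\alpha_c\in(0,\alpha_0)$ and $K\le8e^{\mu/\alpha_c}$, depending only on $d$,
$\mu$, $\|f_0\|_{L^1_3}$ and $\|f_0\|_{L^2}$, such that for
$\alpha\in(0,\alpha_c)$ we have $\tau(t)\to\infty$ and
\[
\|\psi(\tau(t))-\psi_\alpha\|_A\le Ke^{-\mu\tau(t)}\qquad\forall t\ge1 .
\]
\end{theo}

The only other proof we know, that of \cite{ABL}, adapts the approach of Mischler
and Mouhot \cite{MM} to granular gases and studies the equation solved by $\psi$.
That equation contains a drift $\bB_\psi\,\xi\cdot\nabla\psi$, which is small but
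loses a derivative. The drift is handled by a spectral analysis on three nested
spaces and by a uniform bound on the Fisher information. An entropy method, based
on Gaussian-type lower bounds, brings the solution near the profile. We never use
the equation for $\psi$, and rely instead on three observations.

\smallskip
1. Equation \eqref{BE} has no drift, so on a bounded time interval Gronwall's
lemma compares it with the elastic equation. This brings $f$ near $\M$. It also
shows that, near $\M$, the difference $f-g_\alpha$ follows the elastic linearized
flow up to a small \emph{relative} error.

\smallskip
2. We rescale only at the end of the interval. In the identity
\begin{equation}\label{split}
\N f-\N g=\Lambda_{p_f}(f-g)+(\Lambda_{p_f}-\Lambda_{p_g})\,g,
\end{equation}
the change of scale costs a derivative of $g$ alone, and $g=g_\alpha$ is smooth.
Evolving and then rescaling thus contracts the distance to $\psi_\alpha$, and we
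iterate.

\smallskip
3. One elementary inequality, \eqref{povzner} below, creates exponential moments
both for solutions and for their differences.

\smallskip
Besides the Cauchy theory and Theorem \ref{theo:profile}, we quote only two facts,
both about the elastic equation (see \cite[Theorem 1.2 and Section 4]{Mo}).

\begin{theo}[\textbf{\textit{The elastic equation}} \cite{Mo}]\label{theo:elastic}
Let $\mu\in(0,\mu_\star)$.
\begin{enumerate}[(i)]
\item The operator $\LL_0$ generates a $C_0$-semigroup on
$X=L^1(\exp(|v|^{1/4})\,\dd v)$. If $\int h\,(1,v,|v|^2)\,\dd v=0$, then
$\|e^{t\LL_0}h\|_X\le Ce^{-\mu t}\|h\|_X$, with $C$ explicit.
\item Let $F$ solve \eqref{BE} with $\alpha=0$ and a normalized datum
$F_0\in L^2$. Then $\|F(t)-\M\|_{L^1}\le C'e^{-\mu t}$, where $C'$ is explicit
and depends only on $d$, $\mu$ and a bound on $\|F_0\|_{L^2}$.
\end{enumerate}
\end{theo}

The linear decay (i), like the Sobolev bounds on the profile, is also an input of
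\cite{ABL}. Part (ii) is the classical trend to equilibrium. We use it at a single
time, and any explicit rate, however slow, would serve equally well.

Several ideas below are borrowed. From \cite{ABL} we take the choice of a scaling
that fixes mass, momentum and energy, so that the perturbation has no component
in the kernel of $\LL_0$. Alternating evolution and rescaling is the
renormalization method of Bricmont, Kupiainen and Lin \cite{BKL}. Finite-time
comparison with the unperturbed flow was used for coagulation equations by
Ca\~nizo and Throm \cite{CT}. The $L^1_2$ stability estimate goes back to Arkeryd
\cite{Ar} and Di Blasio \cite{DB}. Exponential weights that grow with time appear
in \cite{ACGM}, where they are treated by summing polynomial moments. Passing from
decay in a weak norm to decay in a weighted one is in the spirit of \cite{Mo,GMM}.

\subsection{Organization of the paper}

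Section \ref{sec:mom} contains the estimates on bounded time intervals. Section
\ref{sec:stab} proves the contraction and Theorem \ref{theo:resc}. Section
\ref{sec:back} returns to the original variables. The Appendix justifies one
a priori computation.

\section{Moments and differences of solutions}\label{sec:mom}

Throughout this section, $\alpha\in[0,1)$ and all initial data are normalized.

\subsection{Evolution of the first moments}

Let $\PP$ be the closed ball of radius $1/4$ centred at $(1,0,1)$. For $p\in\PP$
and $0\le b\le1$, a change of variables gives
\begin{equation}\label{Lambda}
\|\Lambda_ph\|_b\le n^{-1}e^{b|u|/\beta}\|h\|_{b/\beta}\le2\|h\|_{2b}.
\end{equation}

\begin{lem}\label{lem:first}
We have $\|f(t)\|_{L^1_3}\le\|f_0\|_{L^1_3}+d^2t$. Moreover, there is
$c_0\in(0,1]$, depending only on $d$, such that the condition
\begin{equation}\label{short}
\alpha S\big(\|f_0\|_{L^1_3}+S\big)\le c_0
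\end{equation}
implies $p_{f(t)}\in\PP$ and $\frac12\le\dot\tau(t)\le1$ for $t\in[0,S]$.
\end{lem}

When \eqref{short} holds, we say that $[0,S]$ is \emph{short} for $f$. Any given
interval is short once $\alpha$ is small enough.

\begin{proof}
The first bound is Povzner's. Let $\phi(r)=(1+r)^{3/2}$ on $[0,N]$, continued by
its tangent, so that $0\le\phi''(r)\le r^{-1/2}$. Put $r=|v|^2$ and
$r_*=|v_*|^2$. By convexity and conservation of energy,
\[
\phi(|v'|^2)+\phi(|v'_*|^2)-\phi(r)-\phi(r_*)
\le\int_0^r\!\!\int_0^{r_*}\phi''(x+y)\,\dd y\,\dd x
\le2\min(r,r_*)\max(r,r_*)^{1/2}.
\]
Since $|v-v_*|\le2\max(r,r_*)^{1/2}$, this gives
$\frac{\dd}{\dd t}\int f\phi(|v|^2)\le2(\int f|v|^2)^2\le d^2$. Now let
$N\to\infty$.

Next, for $\varphi=1,v,|v|^2$,
\begin{equation}\label{moments}
\frac{\dd}{\dd t}\int f\varphi\,\dd v=-\alpha\int f\,\Sigma_f\,\varphi\,\dd v .
\end{equation}
As $\Sigma_f\le C\jp v$, the right-hand side is at most $C\alpha\|f\|_{L^1_3}$ in
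modulus. These moments therefore vary by at most $Cc_0$ on $[0,S]$, and
$p_f\in\PP$ if $c_0$ is small. Finally $\dot\tau=n_f\beta_f\ge9/16$, while
$(n_f\beta_f)^2\le\frac2dn_f\int f|v|^2\le1$.
\end{proof}

On a short interval we have $n_f\ge1/2$ and $\int f|v|\le d$, so the triangle
inequality gives
\begin{equation}\label{Sigma}
\Sigma_f(v)\ge\tfrac12|v|-d .
\end{equation}

\subsection{Comparison with the elastic equation}

Suppose that $\partial_th=\LL^G_\alpha h+\mathcal R$ with $G\ge0$. Multiply by
$w\,\mathrm{sign}\,h$, where $w=w(t,v)\ge0$ is a weight. Keeping the sign of the
term $-h\Sigma_G$ and bounding the others in modulus, we get
\begin{equation}\label{kato}
\frac{\dd}{\dd t}\int|h|w\le\iint|h|\,G_*|v-v_*|\,(2\overline w+w_*-w)
+\int\big(|\mathcal R|\,w+|h|\,\partial_tw\big).
\end{equation}
For $w=\jp v^2$ we have $2\overline w=w+w_*$, and therefore
\begin{equation}\label{L12}
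\frac{\dd}{\dd t}\|h\|_{L^1_2}\le2\|G\|_{L^1_3}\|h\|_{L^1_2}+\|\mathcal R\|_{L^1_2}.
\end{equation}

\begin{lem}\label{lem:compare}
Let $f$ solve \eqref{BE}, and let $F$ solve \eqref{BE} with $\alpha=0$. If
$\|f_0\|_{L^1_3}\le K$ and $\|F_0\|_{L^1_3}\le K$, then
\[
\|f(t)-F(t)\|_{L^1_2}\le C_{K,S}\big(\|f_0-F_0\|_{L^1_2}+\alpha\big),
\qquad 0\le t\le S .
\]
\end{lem}

\begin{proof}
We have $\partial_t(f-F)=\LL_0^{(f+F)/2}(f-F)-\alpha\Q_+(f,f)$. Apply
\eqref{L12}, \eqref{bilin}, Lemma \ref{lem:first} and Gronwall's lemma.
\end{proof}

\subsection{Exponential moments}

Writing $2v'=(v+|v|\sigma)+v_*+(|v-v_*|-|v|)\sigma$, we see that
\[
|v'|\le\tfrac12\big|v+|v|\sigma\big|+|v_*| .
\]
For the weight $w=e^{b|v|}$, $b\ge0$, it follows that
\begin{equation}\label{povzner}
\overline w\le\rho(b|v|)\,w\,w_*,\qquad
\rho(r):=\int_{\mathbb S^{d-1}}\exp\Big(-r\big(1-\tfrac12|\omega+\sigma|\big)\Big)\dd\sigma ,
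\end{equation}
where $\omega$ is any unit vector. The function $\rho$ decreases from $1$ to $0$,
and $\rho(r)\ge e^{-r}$. We fix $R>0$ with $\rho(R)\le1/80$ and define
\[
A=\frac{e^{-R}}{640\,d},\qquad
\K=\big\{\psi\text{ normalized}\;;\;\|\psi\|_{8A}\le4\big\}.
\]

\begin{lem}\label{lem:exp}
Let $[0,S]$ be short for $f$.
\begin{enumerate}[(i)]
\item For $1\le t\le S$ we have $\|f(t)\|_{32A}\le4$ and $\N f(t)\in\K$.
\item If $f_0\in\K$, then $\|f(t)\|_{8A}\le4$ for $0\le t\le S$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $b(t)=\min(t/8,32A)$ for (i) and $b(t)=8A$ for (ii). Let $w=e^{b(t)|v|}$ and
$Z=\int fw$, so that $Z(0)\le4$. We show that $Z\le4$ on $[0,S]$. The computation
is done a priori here and is justified in the Appendix.

By $|v-v_*|\le|v|+|v_*|$, symmetry and \eqref{povzner},
\[
\int\Q_+(f,f)\,w\le2\iint ff_*|v|\,\overline w\le2Z\int f|v|w\,\rho(b|v|).
\]
With \eqref{Sigma} and $\dot b\le1/8$, this gives
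\[
\dot Z\le\int f|v|w\,\Big(2Z\rho(b|v|)-\frac38\Big)+d\,Z .
\]
Suppose that $4\le Z\le5$. Separating the cases $b|v|\ge R$ and $b|v|<R$, we find
$2Z\rho(b|v|)\,w\le\frac18w+10e^R$. Also
$3\le\int f(w-1)\le32A\int f|v|w$. Therefore
\[
\dot Z\le-\frac14\int f|v|w+15\,d\,e^R\le-\frac3{128A}+15\,d\,e^R=0 .
\]
So $Z$ cannot rise above $4$. In case (i), $b(t)=32A$ for $t\ge1$. By
\eqref{Lambda} and the Cauchy--Schwarz inequality we then have
$\|\N f\|_{8A}\le2\|f\|_{16A}\le2\|f\|_{32A}^{1/2}\le4$.
\end{proof}

Taking $\alpha=0$ and $f=\M$ in (i) shows that $\M\in\K$. The same inequality
\eqref{povzner} controls differences.

\begin{lem}\label{lem:diff}
Let $f,g$ solve \eqref{BE} with data in $\K$, let $[0,S]$ be short for both, and
let $h=f-g$. Then, with $C$ independent of $S$,
\begin{align}
\|h(t)\|_A&\le e^{Ct}\|h(0)\|_A, && 0\le t\le S,\label{lip}\\
\|h(t)\|_{2A}&\le C\sup_{t-1\le s\le t}\|h(s)\|_{L^1_1}, && 1\le t\le S.\label{gain}
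\end{align}
\end{lem}

\begin{proof}
We use \eqref{kato} with $G=(f+g)/2$ and $w=e^{b(s)|v|}$, where $0\le b\le2A$ and
$0\le\dot b\le1/8$. By Lemma \ref{lem:exp}(ii), all the integrals converge and
$\int G\jp vw\le C$. By \eqref{povzner} and $\rho(r)\ge e^{-r}$, we have
$2\overline w+w_*\le3\rho(b|v|)\,ww_*$. Since $G$ satisfies \eqref{Sigma},
\[
\frac{\dd}{\dd s}\int|h|w\le\int|h|w\,\Big(C\rho(b|v|)\jp v+d-\frac38|v|\Big).
\]
As $b\le1$, there is $R'$, depending only on $d$, such that the bracket is
negative when $b|v|\ge R'$. Elsewhere $w\le e^{R'}$ and the bracket is at most
$C\jp v$. Hence
\[
\frac{\dd}{\dd s}\|h(s)\|_{b(s)}\le C\|h(s)\|_{L^1_1}.
\]
The choice $b=A$ gives \eqref{lip}. The choice $b(s)=2A(s-t+1)$ on $[t-1,t]$ gives
\eqref{gain}.
\end{proof}

\section{Stability result}\label{sec:stab}

\subsection{The effect of rescaling}

\begin{lem}\label{lem:N}
Let $f,g\ge0$ with $p_f,p_g\in\PP$. Assume that $g\in C^2$,
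$\|D^2g\|_{L^\infty}\le K$ and $\|g\|_{8A}\le4$. Then
\[
\|\N f-\N g\|_A\le C_K\|f-g\|_{2A}.
\]
\end{lem}

\begin{proof}
By Taylor's formula, $0\le g(v-\nabla g(v)/K)\le g(v)-|\nabla g(v)|^2/(2K)$. This
is Glaeser's inequality $|\nabla g|^2\le2Kg$. By the Cauchy--Schwarz inequality,
the function $H=\jp v(g+|\nabla g|)$ then satisfies $\|H\|_{2A}\le C_K$. For
$p\in\PP$ the chain rule gives $|\nabla_p\Lambda_pg|\le C\Lambda_pH$. Integrating
along the segment from $p_g$ to $p_f$ and using \eqref{Lambda}, we obtain
\[
\|(\Lambda_{p_f}-\Lambda_{p_g})g\|_A\le C_K|p_f-p_g|\le C_K\|f-g\|_{L^1_2}.
\]
The first term of \eqref{split} has norm at most $2\|f-g\|_{2A}$, again by
\eqref{Lambda}.
\end{proof}

\subsection{Approach to the Maxwellian}

\begin{lem}\label{lem:entry}
Let $\delta>0$ and let $f_0\in L^2$ be normalized. There are $S_0\ge1$ and
$\alpha_1>0$, depending only on $d$, $\delta$ and bounds on $\|f_0\|_{L^1_3}$ and
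$\|f_0\|_{L^2}$, such that for $\alpha<\alpha_1$
\[
\N f(S_0)\in\K,\qquad\|\N f(S_0)-\M\|_A\le\delta .
\]
In particular, $\psi_\alpha\in\K$ and $\|\psi_\alpha-\M\|_A\le\delta$ for all
$\alpha$ below a threshold depending only on $d$ and $\delta$.
\end{lem}

\begin{proof}
Let $F$ be the elastic solution with datum $f_0$. If $S_0\ge1$ and $[0,S_0]$ is
short for $f$, Lemma \ref{lem:exp} gives $\N f(S_0)\in\K$ and
$\|f(S_0)-\M\|_{4A}\le8$. By Lemma \ref{lem:N}, the Cauchy--Schwarz inequality
and Lemma \ref{lem:compare},
\begin{align*}
\|\N f(S_0)-\M\|_A^2&\le C\|f(S_0)-\M\|_{2A}^2\le C\|f(S_0)-\M\|_{L^1}\\
&\le C\|F(S_0)-\M\|_{L^1}+C_{\|f_0\|_{L^1_3},S_0}\,\alpha .
\end{align*}
Choose $S_0$ by Theorem \ref{theo:elastic}(ii), and then $\alpha$ small. For the
last claim take $f=g_\alpha$ and use the uniform bounds of Theorem
\ref{theo:profile}.
\end{proof}

\subsection{The contraction estimate}

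\begin{prop}\label{prop:contr}
Let $\mu\in(0,\mu_\star)$. There are $S\ge1$, $\delta\in(0,1)$ and $\alpha_2>0$,
depending only on $d$ and $\mu$, with the following property. If
$0<\alpha<\alpha_2$, $f_0\in\K$ and $\|f_0-\psi_\alpha\|_A\le\delta$, then
$[0,4S]$ is short for $f$ and
\[
\|\N f(t)-\psi_\alpha\|_A\le e^{-\mu t}\|f_0-\psi_\alpha\|_A,\qquad S\le t\le4S .
\]
\end{prop}

\begin{proof}
Let $\mu'=(\mu+\mu_\star)/2$. The numbers $S$ and $\delta$ are chosen at the end.
Given them, take $\alpha_2\le\min(\delta,\alpha_0)$ so small that, for
$\alpha<\alpha_2$, the interval $[0,4S]$ is short for all data in $\K$,
$\psi_\alpha\in\K$, and $\|\psi_\alpha-\M\|_A\le\delta$. This is possible by Lemma
\ref{lem:entry}. Put
\[
h=f-g_\alpha,\qquad h_0=f_0-\psi_\alpha,\qquad G=(f+g_\alpha)/2 .
\]
All times below lie in $[0,4S]$.

\smallskip
\noindent\emph{Step 1: linearization.} Lemma \ref{lem:compare} with $F=\M$,
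applied to $f$ and to $g_\alpha$, gives $\|G-\M\|_{L^1_2}\le C_S\delta$. By Lemma
\ref{lem:exp}(ii), $\|G-\M\|_{L^1_4}\le C$. Hence
$\|G-\M\|_{L^1_3}\le C_S\sqrt\delta$. Now
\[
\partial_th=\LL_0h+\mathcal R,\qquad
\mathcal R=\LL_0^{G-\M}h-2\alpha\Q_+(G,h),
\]
and \eqref{bilin} and \eqref{lip} give
$\|\mathcal R\|_{L^1_2}\le C_S\sqrt\delta\,\|h_0\|_A$. We apply \eqref{L12}, with
$\M$ in place of $G$, to $h-e^{t\LL_0}h_0$, and obtain
\[
\|h(t)-e^{t\LL_0}h_0\|_{L^1_2}\le C_S\sqrt\delta\,\|h_0\|_A .
\]
Since $f_0$ and $\psi_\alpha$ are both normalized, $h_0$ has zero mass, momentum
and energy. Theorem \ref{theo:elastic}(i), with the rate $\mu'$, therefore yields
\[
\|h(t)\|_{L^1_1}\le\big(Ce^{-\mu't}+C_S\sqrt\delta\big)\|h_0\|_A .
\]

\smallskip
\noindent\emph{Step 2: rescaling.} We have $p_{g_\alpha(t)}\in\PP$ and
$\N g_\alpha(t)=\psi_\alpha$, so $\|D^2g_\alpha(t)\|_{L^\infty}\le CK_0$. Also
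$\|g_\alpha(t)\|_{8A}\le4$ by Lemma \ref{lem:exp}(ii). For $t\ge1$, Lemma
\ref{lem:N}, \eqref{gain} and Step 1 give
\[
\|\N f(t)-\psi_\alpha\|_A\le C\|h(t)\|_{2A}
\le\big(C_1e^{-\mu't}+C_S\sqrt\delta\big)\|h_0\|_A ,
\]
where $C_1$ depends only on $d$ and $\mu$. Choose first $S\ge1$ with
$C_1e^{-(\mu'-\mu)S}\le\frac12$, and then $\delta$ with
$C_S\sqrt\delta\le\frac12e^{-4\mu S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:resc}]
Take $S$ and $\delta$ from Proposition \ref{prop:contr}, and $S_0$ from Lemma
\ref{lem:entry} applied with $\delta/2$. Choose $\alpha_c$ below the thresholds of
these two results, and such that $[0,S_0+2S]$ is short for $f$ whenever
$\alpha\le\alpha_c$. Put $\tau_0=\tau(S_0)\le S_0$.

Call $\tau_1\ge\tau_0$ \emph{good} if it lies in the range of $\tau$ and
\[
\psi(\tau_1)\in\K,\qquad
\|\psi(\tau_1)-\psi_\alpha\|_A\le\delta e^{-\mu(\tau_1-\tau_0)} .
\]
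By Lemma \ref{lem:entry}, $\tau_0$ is good. Let $\tau_1$ be good, let
$s\in[S,2S]$, and let $\tilde f$ be the solution \eqref{restart} with datum
$\psi(\tau_1)$. Its rescaled time satisfies $t/2\le\tilde\tau(t)\le t$ on
$[0,4S]$, so $\tilde\tau(t)=s$ for some $t\in[s,4S]$. Then
$\psi(\tau_1+s)=\N\tilde f(t)$, and $\tau_1+s$ is good by Lemma \ref{lem:exp}(i)
and Proposition \ref{prop:contr}. Every number $\ge S$ is a finite sum of elements
of $[S,2S]$, so every $\tau_1\ge\tau_0+S$ is good. In particular
$\tau(t)\to\infty$.

If $t\ge1$ and $\tau(t)\le\tau_0+S$, then $t\le S_0+2S$, because
$\dot\tau\ge1/2$ on $[0,S_0+2S]$. For such $t$ we have $\psi(\tau(t))\in\K$ by
Lemma \ref{lem:exp}(i), and so $\|\psi(\tau(t))-\psi_\alpha\|_A\le8$. The theorem
follows with $K=8e^{\mu(S_0+S)}$. Finally, \eqref{short} gives
$S_0+S\le1/\alpha_c$.
\end{proof}

\section{Return to the original variables}\label{sec:back}

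\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{restart} with $t_1=0$, we may assume that $f_0$ is normalized, so that
$\bar t=1$. Undoing this reduction changes $C$ by a factor that depends only on
$\vartheta$, $n_{f_0}$ and $T_{f_0}$. We apply Theorem \ref{theo:resc} with
$\mu=\mu_\star-\varepsilon$. From now on, constants depend only on $d$, $\alpha$
and $\varepsilon$. This is legitimate because $K\le8e^{\mu/\alpha}$.

In terms of $\tau$ and $\psi$, the identities \eqref{moments} read
\begin{equation}\label{ode}
\frac{\dd}{\dd\tau}\log n_f=-\alpha\ba_\psi,\qquad
\frac{\dd}{\dd\tau}\log\beta_f=-\bB_\psi,\qquad
\frac{\dd u_f}{\dd\tau}=\beta_f\,\bc_\psi .
\end{equation}
Since $\psi_\alpha$ is radial, $\bc_{\psi_\alpha}=0$. By \eqref{bilin} and Theorem
\ref{theo:resc}, for $t\ge1$,
\[
|\ba_\psi-\ba_\alpha|+|\bB_\psi-\bB_\alpha|+|\bc_\psi|\le Ce^{-\mu\tau}.
\]
At $t=1$ we have $p_f\in\PP$ and $\tau\le1$. Integrating \eqref{ode} from that
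time, we find that
\begin{equation}\label{limits}
n_f\,e^{\alpha\ba_\alpha\tau}\quad\text{and}\quad\beta_f\,e^{\bB_\alpha\tau}
\quad\text{stay in $[C^{-1},C]$ for $t\ge1$ and converge as $t\to\infty$.}
\end{equation}
Now $\dd t/\dd\tau=(n_f\beta_f)^{-1}$ and $\alpha\ba_\alpha+\bB_\alpha=\gamma>0$.
Hence $1+t\le Ce^{\gamma\tau}$ for $t\ge1$, and $te^{-\gamma\tau}$ has a positive
limit. Together with \eqref{limits} and $T_f=\beta_f^2/2$, this proves
\eqref{rates}. The left-hand side of \eqref{main} equals
\[
n_f\,\|\psi(\tau)-\psi_\alpha\|_a\le Ce^{-(\alpha\ba_\alpha+\mu)\tau}
\le C(1+t)^{-(\alpha\ba_\alpha+\mu)/\gamma}=C(1+t)^{-\vartheta}.
\]

It remains to treat $u_f$. The function $\Sigma_{\psi_\alpha}$ is radial and
convex, hence nondecreasing in $|\xi|$. Since
$\int(\frac2d|\xi|^2-1)\psi_\alpha=0$, it follows that
\[
\bB_\alpha=\frac\alpha2\int\Big(\frac2d|\xi|^2-1\Big)\Sigma_{\psi_\alpha}\,\psi_\alpha\,\dd\xi\ge0 .
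\]
So $\beta_f$ is bounded by \eqref{limits}, and $\beta_f\bc_\psi$ is integrable in
$\tau$. Integrating the last two equations of \eqref{ode} gives \eqref{limu}. The
exponents in \eqref{rates} involve only $\alpha$ and $\psi_\alpha$, so they are
the same for all initial data.
\end{proof}

\begin{nb}
The assumption $f_0\in L^2$ was used only to apply Theorem
\ref{theo:elastic}(ii). For $d\ge3$, Lu and Mouhot \cite{LM} proved that estimate
for all normalized data, with a constant independent of the datum. Theorem
\ref{theo:main} therefore holds for every nonzero $0\le f_0\in L^1_3$ when
$d\ge3$.
\end{nb}

\appendix

\section{Justification of Lemma \ref{lem:exp}}

Let $\chi_N$ be the indicator function of $\{|v|\le N\}$. Keeping the coefficient
$\Sigma_f$ of the given solution, consider
\[
\partial_tf^N+\Sigma_f\,f^N=(1-\alpha)\chi_N\Q_+(f^N,f^N),\qquad f^N(0)=\chi_Nf_0 .
\]
The Picard iterates of its Duhamel form, started from $0$, increase and stay below
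$f$. Their limit is a solution with $0\le f^N\le\chi_Nf$. The function
$Z=\int f^Nw$ is finite and absolutely continuous. The computation in Lemma
\ref{lem:exp} applies to it unchanged, since it uses only \eqref{Sigma},
$\int f^N\le1$ and $\int f^N|v|\le d$. Thus $\int f^Nw\le4$ on $[0,S]$.

The remainder $r=f-f^N\ge0$ satisfies
$\partial_tr\le2\Q_+(f,r)-r\Sigma_f+(1-\chi_N)\Q_+(f,f)$. As in \eqref{L12},
\[
\frac{\dd}{\dd t}\|r\|_{L^1_2}\le\|f\|_{L^1_3}\|r\|_{L^1_2}
+\|(1-\chi_N)\Q_+(f,f)\|_{L^1_2}.
\]
By Lemma \ref{lem:first}, \eqref{bilin}, dominated convergence and Gronwall's
lemma, $f^N(t)\to f(t)$ in $L^1_2$ as $N\to\infty$. Fatou's lemma now gives
$\int fw\le4$. \qed

\begin{thebibliography}{99}

\bibitem{ABL} R. J. Alonso, V. Bagland, B. Lods, Convergence to self-similarity
for ballistic annihilation dynamics, \emph{J. Math. Pures Appl.} \textbf{138}
(2020), 88--163. Theorem numbers refer to the arXiv version of April 2018.

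\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. M. Gamba, C. Mouhot, A new approach
to the creation and propagation of exponential moments in the Boltzmann equation,
\emph{Comm. Partial Differential Equations} \textbf{38} (2013), 155--169.

\bibitem{Ar} L. Arkeryd, On the Boltzmann equation, I and II, \emph{Arch.
Rational Mech. Anal.} \textbf{45} (1972), 1--34.

\bibitem{BL1} V. Bagland, B. Lods, Existence of self-similar profile for a kinetic
annihilation model, \emph{J. Differential Equations} \textbf{254} (2013),
3023--3080; revised version arXiv:1209.3379.

\bibitem{BL2} V. Bagland, B. Lods, Uniqueness of the self-similar profile for a
kinetic annihilation model, \emph{J. Differential Equations} \textbf{259} (2015),
7012--7059; arXiv:1406.7307.

\bibitem{BKL} J. Bricmont, A. Kupiainen, G. Lin, Renormalization group and
asymptotics of solutions of nonlinear parabolic equations, \emph{Comm. Pure Appl.
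Math.} \textbf{47} (1994), 893--922.

\bibitem{CT} J. A. Ca\~nizo, S. Throm, The scaling hypothesis for Smoluchowski's
coagulation equation with bounded perturbations of the constant kernel,
\emph{J. Differential Equations} \textbf{270} (2021), 285--342; arXiv:1910.08015.

\bibitem{CDT} F. Coppex, M. Droz, E. Trizac, Probabilistic ballistic annihilation
with continuous velocity distributions, \emph{Phys. Rev. E} \textbf{69} (2004),
011303.

\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of
the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.}
\textbf{38} (1974), 331--340.

\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, Factorization of
non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.}
\textbf{153} (2017).

\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation,
Part II: Rate of convergence to equilibrium, \emph{J. Funct. Anal.} \textbf{269}
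(2015), 3508--3591; arXiv:1306.0764.

\bibitem{MM} S. Mischler, C. Mouhot, Stability, convergence to self-similarity and
elastic limit for the Boltzmann equation for inelastic hard spheres, \emph{Comm.
Math. Phys.} \textbf{288} (2009), 431--502.

\bibitem{Mo} C. Mouhot, Rate of convergence to equilibrium for the spatially
homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.}
\textbf{261} (2006), 629--672; arXiv:math/0605688.

\bibitem{Tri} E. Trizac, Kinetics and scaling in ballistic annihilation,
\emph{Phys. Rev. Lett.} \textbf{88} (2002), 160601.

\end{thebibliography}

\end{document}
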